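\documentclass[aps,prd,amsmath,amssymb,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{A Two-Dimensional Region of Scale Invariant Perturbation Spectra in Inflationary/Bouncing Cosmos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perturbations obeying $\ddot\chi+mH\dot\chi+k^2\chi/a^2=0$ in a universe with $a\propto|\eta|^\nu$ are scale invariant on two curves, $(m-1)\nu=-2$ and $(m-1)\nu=4$. The known time-dependent generalizations keep the de-Sitter mode equation, $z''/z=2/\eta^2$. We determine which vacuum spectra arise when the power law carries a small modulation. A continuous spectrum is produced exactly, for almost every $k$, by arbitrarily small modulations of $z$ if and only if it nowhere lies below the unmodulated one. Exact scale invariance on all large scales is therefore possible precisely on the strip $-2\le(m-1)\nu\le4$, and the spectrum is also magnitude invariant precisely when $(m-1)\nu<1$. In the interior of the strip $m$ must oscillate without bound, although its averages are arbitrarily close to a constant. We treat de-Sitter, Ekpyrotic and matter-dominated backgrounds. In particular, one canonical scalar field, with potential and equation of state uniformly close to the Ekpyrotic ones, can generate a frozen and exactly flat curvature spectrum. All results belong to linear perturbation theory.
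\end{abstract}
\maketitle

\section{Introduction and Summary of Results}

De-Sitter expansion turns vacuum fluctuations into a scale-invariant spectrum, and so does matter-dominated contraction~\cite{Wands,FB}. Li and Cheung~\cite{LC} organized such results by means of the equation
\begin{equation}\label{eom}
\ddot\chi_k+mH\dot\chi_k+\frac{k^2}{a^2}\chi_k=0,\qquad a\propto|\eta|^\nu ,
\end{equation}
with constant $m$ and $\nu$. Its spectrum has the tilt
\begin{equation}\label{tilt}
n_0=3-|x-1|,\qquad x\equiv(m-1)\nu .
\end{equation}
They found that time independence (``magnitude invariance'') holds on a two-dimensional region of the $(\nu,m)$ plane, bounded by $x=1$, while scale invariance holds only on the curves $x=-2$ and $x=4$. They also found a duality between these curves and that boundary, and left its origin open.

Time-dependent equations of state and sound speeds give further examples~\cite{KP,KS}, and the general single-field analyses of~\cite{BSZ,GKM} describe the backgrounds that result. In terms of the pump field $z$ and the sound horizon $\tau$, all of them satisfy
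\begin{equation}\label{dS}
z''/z=2/\tau^2 .
\end{equation}
Starobinsky~\cite{Star} obtained an inflaton potential from (\ref{dS}), and explicitly left open whether other forms of $z$ give an exactly flat spectrum. Inverse scattering has been used to reconstruct backgrounds from spectra~\cite{HHJ,MH,SF}, with uniqueness within regular classes of backgrounds~\cite{SF}. For a single canonical field in an Ekpyrotic background the curvature spectrum is blue~\cite{CNZ}, and the known cure~\cite{KS} makes the equation of state change by orders of magnitude.

We show that (\ref{dS}) is far from necessary. We allow $z=z_0e^h$, where $z_0$ is the power law attached to a point $(\nu,m)$ and the modulation $h$ is smooth and bounded. As in~\cite{LC}, the spectrum means the late-time form of $k^3|\chi_k|^2$, taken mode by mode in the Bunch-Davies vacuum. ``Exact'' means for all $k$ outside a set of measure zero. There are four main findings.

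\begin{enumerate}
\item A continuous spectrum is produced exactly by arbitrarily small modulations if and only if it nowhere lies below the unmodulated spectrum (Theorem~\ref{th1}). With finitely many pulses of modulation no momentum is exceptional, and the spectrum is reproduced to any accuracy on any finite band, apart from dips of arbitrarily small total width.

\item An exact power law $k^n$ on all large scales is possible if and only if $n\le n_0$ (Theorem~\ref{th2}). The two scale-invariant curves of~\cite{LC} are thus the edges of a scale-invariant strip, $-2\le x\le4$. The part $-2\le x<1$ is also magnitude invariant. If $m$ is required to stay bounded, the strip shrinks back to its edges.

\item The duality of~\cite{Wands} extends to an ordering of the whole plane. Its top is the boundary of the magnitude-invariant region, which is the midline of the strip.

\item A canonical scalar field with an almost constant Ekpyrotic equation of state can generate a frozen, exactly flat curvature spectrum (Corollary~\ref{cor}).
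\end{enumerate}

The mechanism is parametric resonance inside the horizon, familiar from models of features~\cite{CEL,Cai}. The mathematical precedents are the embedded eigenvalues of von Neumann and Wigner~\cite{vNW}, Pearson's averaging over the phases between widely separated bumps~\cite{Pearson}, and the inverse constructions of embedded singular spectrum reviewed in~\cite{DK}. Removing a fixed fraction of an error with ever faster oscillations is an idea of Nash~\cite{Nash}. Inverse spectral theory supplies some background for a given spectral measure. The new point here is that the spectrum can be prescribed exactly while $z$ stays uniformly close to a power law chosen in advance.

Section~\ref{sec:dyn} sets up the mode equations, and Section~\ref{sec:cond} derives the necessary conditions. Section~\ref{sec:con} constructs the modulations. Section~\ref{sec:dual} gives the classification and its duality, Section~\ref{sec:case} treats three backgrounds, and Section~\ref{sec:disc} discusses the limits of the results.

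\section{The dynamical equations for modulated perturbations}
\label{sec:dyn}

\subsection{Vacuum and spectrum}

Let $\tau=-\eta>0$, so that late times correspond to $\tau\to0$, and let a prime denote $d/d\tau$. For arbitrary $a(\tau)$ and $m(\tau)$ the mode equation is
\begin{equation}\label{mode}
(z^2\chi')'+k^2z^2\chi=0,\qquad A\equiv\frac{z'}{z}=\frac{m-1}{2}\,\frac{a'}{a}.
\end{equation}
A point $(\nu,m)$ gives
\[
z_0=\tau^q,\qquad q=x/2,\qquad \mu\equiv|q-\tfrac12|,\qquad n_0=3-2\mu .
\]
A \emph{modulation} is a bounded smooth function $h$ on $(0,\infty)$ that equals a constant, $h(0)$, near $\tau=0$. Its size is $\|h\|=\sup|h|$, and we put $z=z_0e^h$. If $a=\tau^\nu$ is held fixed and $\nu\neq0$, this amounts to
\[
m(\tau)=m+2\tau h'/\nu .
\]
The mean of $(m(\tau)-1)\nu$ over any unit interval of $\ln\tau$ is then within $4\|h\|$ of $x$.

For a solution $\chi$ define
\[
\alpha=\frac{ze^{-ik\tau}}{\sqrt{2k}}(k\chi-i\chi'),\qquad
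\beta=\frac{ze^{ik\tau}}{\sqrt{2k}}(k\chi+i\chi').
\]
Then (\ref{mode}) becomes
\begin{equation}\label{ab}
\alpha'=\bar c\,\beta,\qquad \beta'=c\,\alpha,\qquad c=Ae^{2ik\tau}.
\end{equation}
A \emph{Bunch-Davies mode} has $|\alpha|^2-|\beta|^2=1$ and $\beta\to0$ as $\tau\to\infty$. It is unique up to a phase, because any admixture of $\bar\chi$ spoils the second condition. We call $h$ \emph{admissible} if this mode exists for almost every $k>0$. For $h=0$ it is
\[
\chi^0=\frac{\sqrt{\pi\tau}}{2z_0}H^{(1)}_\mu(k\tau).
\]
The effect of a modulation on the spectrum is the \emph{enhancement}
\[
R(k)=\lim_{\tau\to0}|\chi/\chi^0|^2 .
\]

To compute it, let $\phi^0=z_0^{-1}\sqrt{\pi\tau/2k}\,J_\mu(k\tau)$, and let $\phi$ be the real solution of (\ref{mode}) equal to $e^{-2h(0)}\phi^0$ near $\tau=0$. Put $E=z(\phi'+ik\phi)$. The Wronskian
\[
w=z^2(\chi\phi'-\chi'\phi)=\frac{\alpha e^{ik\tau}\bar E+\beta e^{-ik\tau}E}{\sqrt{2k}}
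\]
is constant. For $h=0$ we have $|E|\to1$ as $\tau\to\infty$, so $|w^0|^2=1/2k$. Near $\tau=0$ we can write $\chi=\lambda_1\chi^0+\lambda_2\phi^0$, where $\phi^0/\chi^0\to0$, and then $w=\lambda_1w^0$. Hence
\begin{equation}\label{R}
R(k)=2k|w|^2=\lim_{\tau\to\infty}|E(\tau,k)|^2 .
\end{equation}
Likewise $|E(\tau_i,k)|^2$ is the enhancement in the state with $\beta=0$ at a finite initial time $\tau_i$. Adding a constant $h_0$ to $h$ multiplies $R$ by $e^{-2h_0}$.

\subsection{Long wavelengths}

Put $\gamma=\mu+\frac12-q\ge0$ and $\phi=c_\mu k^{\mu-1/2}\varphi_k$, with $c_\mu=2^{-\mu}\sqrt{\pi/2}/\Gamma(\mu+1)$. Then
\[
\varphi_k(\tau)=\varphi_0(\tau)-k^2\int_0^\tau\frac{ds}{z^2(s)}\int_0^s z^2\varphi_k\,dt .
\]
Here $\varphi_0=2\mu\int_0^\tau z^{-2}$ for $q<\frac12$ and $\varphi_0=e^{-2h(0)}$ for $q\ge\frac12$. In both cases $\varphi_0/\tau^\gamma$ lies between $e^{-2\|h\|}$ and $e^{2\|h\|}$, and $2q+\gamma\ge1$. The $j$-th term of the iteration is therefore at most
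\[
e^{2\|h\|}\tau^\gamma\,(e^{2\|h\|}k\tau/2)^{2j}/(j!)^2
\]
in modulus. Using also $z^2\varphi_k'=z^2\varphi_0'-k^2\int_0^\tau z^2\varphi_k$, we obtain
\begin{align}
|E|&\le C(k\tau)^{\mu-1/2} &&\text{for } k\tau\le\Lambda,\label{V1}\\
z\phi&\ge C^{-1}k^{\mu-1/2}\tau^{\mu+1/2} &&\text{for } k\tau\le\lambda .\label{V2}
\end{align}
Here $\Lambda$ is arbitrary, $\lambda>0$ is small, and $C$ and $\lambda$ depend only on $q$, $\Lambda$ and a bound for $\|h\|$. The same series shows that $z\phi\to z_0\phi^0$ locally uniformly as $\|h\|\to0$.

\subsection{Squeezing}

The ratio $\rho=\beta/\alpha$ obeys $\rho'=c-\bar c\rho^2$. This flow acts on the unit disc by isometries of the distance $d$ with line element $|d\rho|/(1-|\rho|^2)$. Let $\rho_\sigma$ be the solution that vanishes at time $\sigma$. The \emph{squeezing} between two times is
\[
r(\tau_1,\tau_2)=d(\rho_{\tau_1},\rho_{\tau_2}).
\]
It obeys the triangle inequality. In the transfer relation $\alpha(\tau_2)=M_1\alpha(\tau_1)+M_2\beta(\tau_1)$ one has $|M_1|=\cosh r$ and $|M_2|=\sinh r$. For the real solution $\phi$ we have $\beta=\bar\alpha$ and $E=i\sqrt{2k}\,\alpha e^{ik\tau}$, so
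\begin{equation}\label{Er}
e^{-r}\le|E(\tau_2)/E(\tau_1)|\le e^{r}.
\end{equation}

If $r(\tau_1,\tau_2)\to0$ as $\tau_1,\tau_2\to\infty$, a Bunch-Davies mode exists. Indeed, $\rho_\sigma$ then converges as $\sigma\to\infty$ to a solution $\rho$, and $d(0,\rho(\tau))=\lim_\sigma r(\tau,\sigma)$ tends to zero.

We estimate $r$ with approximate solutions. Let $p(\tau)$ be a smooth curve in the disc and $\rho$ any solution. Over an interval, $d(\rho,p)$ changes by at most
\begin{equation}\label{res}
\Delta=\int\frac{|p'-c+\bar cp^2|}{1-|p|^2}\,d\tau ,
\end{equation}
since this is the length of the curve obtained by carrying $p$ to a fixed time with the flow.

Suppose that $h$ is constant on $[\tau_1,\tau_2]$ and $k\tau_1\ge1+q^2$. Take $p=qe^{2ik\tau}/(2ik\tau)$. Then $|p|\le\frac14$, and the numerator in (\ref{res}) is at most $|q|/(2k\tau^2)+|q|^3/(4k^2\tau^3)$. Adding the distances of the two endpoints of $p$ from $0$ gives
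\begin{equation}\label{adiab}
r(\tau_1,\tau_2)\le\frac{2|q|}{k\tau_1}.
\end{equation}

\section{The scale-invariance and magnitude-invariance conditions under modulation}
\label{sec:cond}

\subsection{Magnitude Invariance condition}

By (\ref{R}), $R$ is finite and positive whenever the Bunch-Davies mode exists. As $\tau\to0$,
\begin{equation}\label{P}
k^3|\chi_k|^2\ \propto\ R(k)\,k^{n_0}\times
\begin{cases}1,&x<1,\\ \ln^2\tau,&x=1,\\ \tau^{-2(x-1)},&x>1.\end{cases}
\end{equation}
With or without modulation, the spectrum is therefore magnitude invariant if and only if $x<1$. This is the region of~\cite{LC}, except that its boundary is excluded by the logarithm.

\subsection{Scale Invariance condition}

For real $F\in L^2$ with compact support in $(0,\infty)$, put $\hat F(k)=\int Fz\phi\,d\tau$. Every admissible modulation satisfies
\begin{equation}\label{bessel}
\frac2\pi\int_0^\infty\hat F(k)^2\,\frac{k^2\,dk}{R(k)}\le\int F^2d\tau .
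\end{equation}

To see this, take $\tau_i$ beyond the support of $F$ and replace $z$ by $z(\tau_i)$ for $\tau>\tau_i$. Consider the Friedrichs realization of $-z^{-2}\partial_\tau z^2\partial_\tau$ on $L^2(z^2d\tau)$. Its boundary condition at $0$ selects the principal, or recessive, solution~\cite{NZ}, which is $\phi$. Its Green function is
\[
\phi(\tau_<)\psi(\tau_>)/\bar E(\tau_i),
\]
where $\psi$ is the solution equal to $e^{ik(\tau-\tau_i)}/z(\tau_i)$ for $\tau\ge\tau_i$. Since $z^2\,{\rm Im}(\bar\psi\psi')=k$, the imaginary part of the Green function is $k\phi(\tau_<)\phi(\tau_>)/|E(\tau_i)|^2$. Stone's formula for the vector $F/z$ gives (\ref{bessel}) with $|E(\tau_i)|^2$ in place of $R$. Now let $\tau_i\to\infty$ and use Fatou's lemma.

We also need the standard trace formula for the system (\ref{ab}), valid for real square-integrable $A$ on a finite interval~\cite{MTT}:
\begin{equation}\label{trace}
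\int_0^\infty\ln\cosh^2r(\tau_1,\tau_2)\,dk=\frac\pi2\int_{\tau_1}^{\tau_2}A^2d\tau .
\end{equation}

\begin{proposition}\label{prop}
(i) If a continuous positive function $R_*$ is almost everywhere the enhancement of admissible modulations of arbitrarily small size, then $R_*\ge1$.

(ii) If an admissible modulation of any size has $R\propto k^{n-n_0}$ for almost every $k<k_*$, then $n\le n_0$.

(iii) If in addition $\tau h'=o(\sqrt{\ln\tau})$ as $\tau\to\infty$, then $n=n_0$.
\end{proposition}

\textit{Proof}: (i) As $\|h\|\to0$, the function $\sqrt{2/\pi}\,k\hat F$ tends to the Hankel transform $f(k)=\int F\sqrt{k\tau}J_\mu(k\tau)\,d\tau$, which is unitary on $L^2(0,\infty)$. By (\ref{bessel}) and Fatou's lemma, $\int f^2/R_*\le\int f^2$. This holds for a dense set of $f$, hence for all $f$ by Fatou's lemma again. So $R_*\ge1$.

(ii) Let $F$ be the indicator function of $[\tau_1,2\tau_1]$, with $\tau_1$ large. By (\ref{V2}), $\hat F\ge C^{-1}k^{\mu-1/2}\tau_1^{\mu+3/2}$ for $k\le\lambda/2\tau_1$. The range $\lambda/4\tau_1\le k\le\lambda/2\tau_1$ in (\ref{bessel}) then gives $\tau_1^{2\mu-2+n}\le C\tau_1$. Hence $n\le3-2\mu$.

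(iii) For $k_1\le k\le2k_1$, Eq.~(\ref{V1}) gives $|E(1/k_1)|\le C$. Combine (\ref{Er}), the inequality $2r\le\ln4+\ln\cosh^2r$, and (\ref{trace}). After Fatou's lemma we find
\[
\frac1{k_1}\int_{k_1}^{2k_1}\max(\ln R,0)\,dk\le C+\frac{\pi}{2k_1}\int_{1/k_1}^\infty A^2d\tau=o\big(\ln(1/k_1)\big)
\]
as $k_1\to0$. If $n<n_0$, the left side grows like $(n_0-n)\ln(1/k_1)$, a contradiction. \hfill$\square$

\section{Construction of a prescribed spectrum}
\label{sec:con}

We add chirped pulses at earlier and earlier times. Each pulse is matched to the gap that remains between the present spectrum and the target. It never overshoots, and it reduces the integral of the square root of the gap.

\subsection{One pulse}

Let $b\ge0$ be smooth with compact support in $(0,\infty)$, extended by zero. For large $T$ define
\begin{equation}\label{pulse}
h_T(t)=\frac{b(s)}{s\sqrt{\pi T}}\sin(Ts^2),\qquad s=t/T .
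\end{equation}
It is supported in an interval $0<t<\ell$ with $\ell=O(T)$. The function $h_T$ and each of its derivatives are $O(T^{-1/2})$, and
\[
h_T'=\frac{2b(s)}{\sqrt{\pi T}}\cos(Ts^2)+O(T^{-3/2}).
\]
Let $\hat r(t_1,t_2)$ be the squeezing for $A=h_T'$ alone, and write $\hat r=\hat r(0,\ell)$.

\begin{lemma}\label{l1}
There are absolute constants $0<\delta\le\frac1{12}$ and $C_1$ such that, if $b\le\delta$, then as $T\to\infty$
\[
\tfrac12b(k)-o(1)\le\hat r\le2b(k)+o(1),\qquad \hat r(t_1,t_2)\le C_1b(k)+o(1),
\]
uniformly in $k>0$, $t_1$ and $t_2$.
\end{lemma}

\textit{Proof}: The mode $k$ resonates at $t=kT$. Put $u=\sqrt T(s-k)$ and
\[
p_-(t)=\int_0^tc\,dt\quad(u\le0),\qquad p_+(t)=-\int_t^\infty c\,dt\quad(u\ge0).
\]
The form $c\,dt$ has three parts. The $O(T^{-3/2})$ term of $h_T'$ contributes $O(T^{-1/2})$ to $p_\pm$. So does the term with phase $T(s^2+2ks)$, after one integration by parts, since $s$ is bounded away from zero on the support. The remaining part is
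\[
\pi^{-1/2}e^{iTk^2}b(s)\,e^{-iu^2}du .
\]
The Fresnel integral $\mathcal F(u)=\int_u^\infty e^{-iv^2}dv$ satisfies $|\mathcal F(u)|\le C/(1+u)$ for $u\ge0$, and $|\mathcal F(0)|=\sqrt\pi/2$. Integrate by parts against it. The derivative of $b$ with respect to $u$ is $O(T^{-1/2})$ and is supported on an interval of length $O(\sqrt T)$. Thus, uniformly in $k$ and $t$,
\begin{equation}\label{ppm}
p_\pm=\mp\pi^{-1/2}e^{iTk^2}b(s)\,\mathcal F(|u|)+O(T^{-1/2}\ln T).
\end{equation}

For small $\delta$ and large $T$ we have $|p_\pm|\le\frac12$. Since $p_\pm'=c$, the residuals (\ref{res}) of the two curves obey
\[
\Delta_\pm\le\frac43\int|A||p_\pm|^2dt
\le C\int\frac{b(k+u/\sqrt T)^3}{(1+|u|)^2}\,du+o(1)=2Cb(k)^3+o(1),
\]
with $C$ absolute. The error in (\ref{ppm}) contributes only $O(T^{-1/2}\ln^2T)$ here, and the last step uses the uniform continuity of $b$.

Therefore $\rho_0$ stays within $\Delta_-$ of $p_-$, and $\rho_\ell$ stays within $\Delta_+$ of $p_+$. At $t=kT$ the points $p_\pm$ are opposite and have modulus $b(k)/2$, up to $o(1)$. Hence
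\[
\hat r=2\artanh\frac{b(k)}2+O\big(b(k)^3\big)+o(1),
\]
which gives the first claim for small $\delta$.

Finally, $b(s)/(1+|u|)\le b(k)+O(T^{-1/2})$. So $\hat r(0,t)$ for $t\le kT$, and $\hat r(t,\ell)$ for $t\ge kT$, are at most $Cb(k)+o(1)$. The triangle inequality gives the second claim. \hfill$\square$

\subsection{Adding a pulse to a background}

Let $h$ have compact support in $(0,\infty)$. Beyond its support the Bunch-Davies mode is $\chi^0$. So the mode exists for every $k$, and by (\ref{R}) the enhancement $R$ is continuous and positive. Fix a pulse (\ref{pulse}), and let $R_D$ be the enhancement of $h(\tau)+h_T(\tau-D)$.

\begin{lemma}\label{l2}
The following hold as $D\to\infty$.

(a) $r(D+t_1,D+t_2)=\hat r(t_1,t_2)+o(1)$, uniformly in $k>0$ and $t_1,t_2\in[0,\ell]$.

(b) $\sqrt{R_D}\le e^{\hat r+o(1)}\sqrt R+o(1)$, uniformly in $k>0$.

(c) Uniformly on compact sets of $k>0$,
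\[
R_D/R=|M_1+\tilde M_2e^{-2ikD}|^2+o(1).
\]
Here $M_1(k)$ and $\tilde M_2(k)$ are continuous and independent of $D$, with moduli $\cosh\hat r$ and $\sinh\hat r$.
\end{lemma}

\textit{Proof}: Put $\tau=D+t$ and absorb the constant phase $e^{2ikD}$ into $\beta$. On the pulse, (\ref{ab}) then differs from the system of Lemma~\ref{l1} by a coefficient of modulus at most $|q|/D$. By Gronwall's inequality the transfer matrices differ by $O(1/D)$, uniformly in $k$. This proves (a). For the real solution $\phi$ it also gives
\[
\alpha(D+\ell)=M_1\alpha(D)+M_2e^{-2ikD}\bar\alpha(D)+o(1)|\alpha(D)| .
\]
Beyond the support of $h$, the solution $\phi$ is a combination of $\chi^0$ and $\bar\chi^0$ with coefficients continuous in $k$. So $\alpha(D)$ tends locally uniformly to a continuous nonzero function $\alpha_\infty(k)$. With (\ref{Er}) and (\ref{adiab}) this proves (c), for $\tilde M_2=M_2\bar\alpha_\infty/\alpha_\infty$.

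For (b), fix $\Lambda\ge1+q^2$. If $kD\ge\Lambda$, then (a), (\ref{Er}) and (\ref{adiab}) give
\[
\sqrt{R_D}\le\sqrt R\,\exp\big(\hat r+o(1)+4|q|/\Lambda\big).
\]
If $kD<\Lambda$, consider $Y=z^2\chi^0\phi'-z_0^2\chi^{0\prime}\phi$ in the new background. It equals the old Wronskian $w$ at $\tau=D$ and the new one at $\tau=D+\ell$. Its derivative is
\[
Y'=(z^2-z_0^2)\big(\chi^{0\prime}\phi'-k^2\chi^0\phi\big).
\]
For $k\tau\le2\Lambda$, the expansion of the Hankel function gives
\[
z_0\big(|\chi^{0\prime}|+k|\chi^0|\big)\le C\sqrt k\,(k\tau)^{-\mu-1/2}.
\]
This includes $\mu=0$, where $\chi^0\propto H_0^{(1)}(k\tau)$. Together with (\ref{V1}) it yields $|Y'|\le C/(\sqrt k\,\tau)$. By (\ref{R}), $|\sqrt{R_D}-\sqrt R|\le C\ell/D$, where $C$ depends on $\Lambda$ but not on $k$ or $D$. Letting $D\to\infty$ and then $\Lambda\to\infty$ proves (b). \hfill$\square$

\subsection{The sequence of pulses}

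These two lemmas lead to the main result.

\begin{theorem}\label{th1}
Fix $(\nu,m)$ and a continuous positive function $R_*$ on $(0,\infty)$. There are admissible modulations of arbitrarily small size with $R=R_*$ almost everywhere if and only if $R_*\ge1$.

In that case they can be chosen with the following properties.
\begin{itemize}
\item $h-h(0)$ and all its derivatives tend to zero as $\tau\to\infty$, and $\int|h-h(0)|\,d\tau/\tau$ is arbitrarily small. If $\inf R_*>1$, one can take $h(0)=0$.
\item $h-h(0)$ is a sum of pulses with disjoint compact supports. Keeping finitely many gives a Bunch-Davies mode for every $k$ and a continuous enhancement smaller than $R_*$.
\item These truncated enhancements, and also the finite-time enhancements $|E(\tau_i,k)|^2$, converge to $R_*$ in $L^1$ on every compact band of $k>0$.
\end{itemize}
\end{theorem}

\textit{Proof}: Necessity is Proposition~\ref{prop}(i). For sufficiency it is enough to treat $\inf R_*>1$ with $h(0)=0$. In general we apply that case to $e^\varepsilon R_*$ and add the constant $\varepsilon/2$ to $h$.

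\emph{The inductive step.} Start from $h_1=0$. Suppose that $h_j$ has compact support and enhancement $R_j$, and that the gap
\[
g_j=\ln(R_*/R_j)
\]
satisfies $\inf_kg_j>0$. This holds for $j=1$. Put $G_j=\min(g_j,1)$ and $B_j=[e^{-j},e^j]$. Since $G_j$ is continuous and positive, we can choose $b$ with $0\le b\le\delta G_j$ everywhere and $b\ge\delta G_j/2$ on $B_j$.

Because $\inf G_j>0$, the uniform errors in Lemma~\ref{l1} can be made smaller than any given multiple of $G_j$. So for large $T$,
\begin{equation}\label{rj}
\hat r\le G_j/4\ \text{ for all }k,\qquad \hat r\ge\delta G_j/8\ \text{ on }B_j ,
\end{equation}
and $\hat r(t_1,t_2)\le C_1G_j$. We also take $T$ so large that the pulse and its first $j$ derivatives are smaller than $2^{-j}\varepsilon$.

Set $h_{j+1}=h_j+h_T(\tau-D_j)$. We take $D_j\ge2^j$ beyond the support of $h_j$, and so large that the new pulse contributes less than $2^{-j}\varepsilon$ to $\int|h|\,d\tau/\tau$. By Lemma~\ref{l2}, three more properties hold when $D_j$ is large enough.

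First, by part (a), the squeezing between any two times within the new pulse is at most $(C_1+1)G_j$.

Second, by part (b), (\ref{rj}) and $R_*\ge1$,
\[
\sqrt{R_{j+1}/R_*}\le e^{-g_j/4+o(1)}+o(1)
\]
uniformly in $k$. Hence $\inf g_{j+1}>0$, and the induction can continue.

Third, by part (c), on $B_j$ we have
\[
g_{j+1}=g_j-\ln|M_1+\tilde M_2e^{-2ikD_j}|^2+o(1).
\]
In particular $g_{j+1}\le g_j+1$ there. For a continuous function $\Psi(k,\theta)$ that is periodic in $\theta$, the integral of $\Psi(k,2kD)$ over a band tends to the integral of its $\theta$-average as $D\to\infty$. This is the Riemann--Lebesgue lemma after uniform approximation by trigonometric polynomials. We apply it to $\sqrt{g_{j+1}}$.

Convexity gives $\cosh2\hat r+\sinh2\hat r\cos\theta\ge e^{2\hat r\cos\theta}$. Also $\sqrt{1-y}\le1-y/2-y^2/16$ for $|y|\le\frac12$. The $\theta$-average therefore satisfies
\[
\Big\langle\sqrt{g_j-\ln(\cosh2\hat r+\sinh2\hat r\cos\theta)}\Big\rangle
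\le\Big\langle\sqrt{g_j-2\hat r\cos\theta}\Big\rangle
\le\sqrt{g_j}-\frac{\hat r^2}{8g_j^{3/2}} .
\]
Using (\ref{rj}), we can thus choose $D_j$ so that, for every $i\le j$,
\begin{equation}\label{decr}
\int_{B_i}\sqrt{g_{j+1}}\,dk\le\int_{B_i}\sqrt{g_j}\,dk-\frac{\delta^2}{512}\int_{B_i}\min\big(g_j^{1/2},g_j^{-3/2}\big)\,dk+2^{-j}.
\end{equation}

\emph{The gap closes.} Sum (\ref{decr}) over $j\ge i$. The integrals $\int_{B_i}\sqrt{g_j}$ are bounded, and the sum of the subtracted integrals is finite. By Fatou's lemma and monotone convergence, almost every $k$ satisfies
\[
\liminf_jg_j<\infty,\qquad\sum_j\min\big(g_j^{1/2},g_j^{-3/2}\big)<\infty .
\]
Fix such a $k$. The terms of the sum tend to zero. So $g_j\notin[1,2]$ for large $j$, and $g_j\to0$ along any subsequence on which it is bounded. Since $g_{j+1}\le g_j+1$ for large $j$, the gap eventually stays below $1$. Then $\sum_j\sqrt{g_j}<\infty$. In particular
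\begin{equation}\label{sum}
R_j(k)\to R_*(k),\qquad\sum_jG_j(k)<\infty .
\end{equation}

\emph{The limiting background.} Let $h=\lim h_j$. The pulses are disjoint and move off to infinity, so $h$ is smooth, $\|h\|<\varepsilon$, and $h$ has the stated decay. For $\tau_2>\tau_1\ge D_J$ and $J$ large, the first property above and (\ref{adiab}) give
\[
r(\tau_1,\tau_2)\le\sum_{j\ge J}\Big[(C_1+1)G_j+\frac{2|q|}{kD_j}\Big].
\]
By (\ref{sum}) this tends to zero as $J\to\infty$, so the Bunch-Davies mode exists at $k$.

The functions $h$ and $h_j$ agree on $(0,D_j]$. By (\ref{Er}) and (\ref{adiab}), $|E(D_j)|^2=R_j\,e^{O(1/kD_j)}$. Hence (\ref{R}) gives $R(k)=R_*(k)$.

Finally, $R_j<R_*$ for every $k$. On a compact band the same estimates give $|E(\tau_i)|^2\le CR_j<CR_*$ for $D_j\le\tau_i\le D_{j+1}$ and large $j$. Dominated convergence proves the statements about $L^1$. \hfill$\square$

\section{The scale-invariant strip and its general duality}
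\label{sec:dual}

The classification of power-law spectra now follows.

\begin{theorem}\label{th2}
Fix $(\nu,m)$, a tilt $n$ and any $k_*>0$. An admissible modulation whose spectrum is proportional to $k^n$ for almost every $k<k_*$ exists if and only if
\[
n\le3-|(m-1)\nu-1| .
\]
When one exists, its size can be made arbitrarily small. If the inequality is strict, no such modulation has $\tau h'=o(\sqrt{\ln\tau})$.

In particular, scale invariance is attainable exactly on the strip $-2\le(m-1)\nu\le4$. Scale and magnitude invariance together are attainable exactly on $-2\le(m-1)\nu<1$.
\end{theorem}

\textit{Proof}: If $n\le n_0$, apply Theorem~\ref{th1} to $R_*=\max\{1,(k/k_*)^{n-n_0}\}$ and use (\ref{P}). The converse and the statement about $\tau h'$ are parts (ii) and (iii) of Proposition~\ref{prop}. The last two claims follow from $n=0$ and (\ref{P}). \hfill$\square$

Say that a point of the plane \emph{imitates} another if it can be modulated to have the other's tilt on all large scales. By Theorem~\ref{th2}, $x$ imitates $\tilde x$ if and only if
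\[
|x-1|\le|\tilde x-1| .
\]
Two points imitate each other precisely when $\tilde x=x$ or $\tilde x=2-x$. This is the duality of~\cite{Wands}, which is thus the symmetric part of an ordering. The points that imitate all others are those with $x=1$, on the boundary of the magnitude-invariant region. That boundary is also the fixed set of the reflection that exchanges the two edges of the strip.

The rectangle duality of~\cite{LC} has a different origin. For a rectangle with sides parallel to the axes, the products of $x=(m-1)\nu$ along the two diagonals are equal. Three consecutive vertices with $x=-2,4,-2$ therefore put the fourth at $x=(-2)^2/4=1$. In $d_s$ spatial dimensions the scale-invariant curves of (\ref{eom}) are $x=1\pm d_s$, and the fourth vertex has $x=(1-d_s)^2/(1+d_s)$. This equals $1$ only for $d_s=3$. The midline relation holds in every dimension.

\section{Case Study}
\label{sec:case}

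\subsection{de-Sitter Inflation Background}

The point $(-1,3)$ lies on the edge $x=-2$. Small modulations can produce any continuous spectrum above the flat one, and no other. Power-law inflation, with $\nu<-1$ and $m=3$, lies outside the strip. No bounded modulation removes its red tilt on all large scales.

On the edge, the role of exceptional momenta can be seen in closed form, using the classical double commutation method~\cite{vNW,GT}. Fix $\kappa,c_0>0$ and put
\[
\xi=\kappa\tau,\qquad f=\frac{\sin\xi}{\xi}-\cos\xi,\qquad I=c_0+\int_0^\xi f^2d\xi .
\]
Let $v_{\xi\xi}+(k^2/\kappa^2-2/\xi^2)v=0$ with $k\ne\kappa$. Differentiation shows that
\begin{equation}\label{dc}
\tilde v=v-\frac{f\,(fv_\xi-f_\xi v)}{(1-k^2/\kappa^2)\,I}
\end{equation}
solves the same equation with $2/\xi^2$ replaced by $2/\xi^2-2(\ln I)_{\xi\xi}$. Taking $k=0$ and $v=1/\xi$ gives the positive pump field
\begin{equation}\label{ex}
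z=\frac1\tau\;\frac{4c_0+2\xi-\sin2\xi}{4c_0+2\xi+\sin2\xi-4\xi^{-1}\sin^2\xi}.
\end{equation}
(Here $h$ only tends to a constant at late times, but the modes are explicit.)

Let $v$ be the de-Sitter vacuum mode. As $\xi\to\infty$, $\tilde v-v$ and its derivative are $O(1/\xi)$, and $z'/z\to0$. So $\tilde v/z$ is the Bunch-Davies mode of (\ref{ex}). As $\xi\to0$, we have $\tilde v/v\to1$ and $\tau z\to1$. The spectrum of (\ref{ex}) is therefore exactly that of de-Sitter space for every $k\ne\kappa$, although (\ref{dS}) fails.

\subsection{Slowly Contracting Backgrounds}

An Ekpyrotic contraction has $m=3$ and $0<\nu<\frac12$. Its parameter $\epsilon_H=-\dot H/H^2$ has the constant value $\bar\epsilon=1+1/\nu>3$. With $8\pi G=1$, it is driven by a canonical field $\Phi$ with potential
\[
V_0(\Phi)=-(\bar\epsilon-3)\,\nu^2e^{-\sqrt{2\bar\epsilon}\,\Phi}.
\]
The curvature perturbation obeys (\ref{mode}) with $z=a\sqrt{2\epsilon_H}$, and has the blue tilt $n_0=2+2\nu$~\cite{CNZ}. This point lies inside the strip, and its modulations can be realized in General Relativity.

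\begin{corollary}\label{cor}
Let $\bar\epsilon>3$, $n\le2+2\nu$ and $k_*,\varepsilon>0$. There is a smooth potential with $|V/V_0-1|<\varepsilon$ that has a contracting solution with $|\epsilon_H-\bar\epsilon|<\varepsilon$ at all times and the following property. For almost every $k<k_*$, the curvature perturbation freezes at late times, with a spectrum exactly proportional to $k^n$.
\end{corollary}

\textit{Proof}: Take $h$ from Theorem~\ref{th1}, with $R_*=2\max\{1,(k/k_*)^{n-n_0}\}$ and $h(0)=0$. It is arbitrarily small in both $L^\infty$ and $L^1$ with respect to $N=\ln\tau$. Write
\[
a=\tau^\nu e^\sigma,\qquad a/a'=\tau(1+u)/\nu,\qquad\epsilon_H=\bar\epsilon\,e^{2(h-\sigma)} ,
\]
so that $z=\sqrt{2\bar\epsilon}\,\tau^\nu e^h$. The definition of $\epsilon_H$ reads $(a/a')'=\epsilon_H-1$. These relations are consistent precisely when
\[
\frac{d\sigma}{dN}=-\frac{\nu u}{1+u},\qquad
\frac{du}{dN}=-u+(1+\nu)\big(e^{2(h-\sigma)}-1\big).
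\]
The linearization at $\sigma=u=h=0$ has determinant $-2\nu(1+\nu)<0$, so it is a saddle. Its Green function on the real line therefore decays exponentially in both directions. The associated integral equation is a contraction on a small ball of $L^\infty\cap L^1$. It yields a smooth solution $(\sigma,u)$ whose norm in that space is at most a constant times that of $h$.

Define $\Phi$ by $d\Phi/dN=\nu\sqrt{2\epsilon_H}/(1+u)$ and $\Phi=0$ at $N=0$. The $L^1$ bound shows that $\Phi-\nu\sqrt{2\bar\epsilon}\,N$ is uniformly small, and $\Phi$ is a monotone function of $N$ onto the real line. So we may define $V(\Phi)=(3-\epsilon_H)H^2$, where
\[
H^2=\nu^2\tau^{-2-2\nu}e^{-2\sigma}(1+u)^{-2}.
\]
Both Friedmann equations hold by construction, and the field equation follows because $\dot\Phi\ne0$. The ratio $V/V_0$ is uniformly close to $1$. The spectrum is given by (\ref{P}) with $x=2\nu<1$. \hfill$\square$

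The choice $n=0$ gives a flat spectrum, and a slightly red tilt is equally possible. There is no conflict with~\cite{CNZ}, since the derivatives of $V$ need not be close to those of $V_0$.

\subsection{Matter-dominated contracting background}

For $\nu=2$ the strip is the interval $0\le m\le3$. Its endpoints are the frozen solution $m=0$ of~\cite{LC} and the growing solution $m=3$ of~\cite{Wands}. Every $m$ between them admits an exactly flat spectrum, and that spectrum is magnitude invariant for $0\le m<\frac32$. No admissible modulation gives scale invariance for $m<0$ or $m>3$.

\section{Discussion and conclusion}
\label{sec:disc}

We have determined which continuous spectra are compatible with a pump field arbitrarily close to a power law. The power law fixes a lower bound and nothing else. Scale invariance consequently occupies a two-dimensional region of the $(\nu,m)$ plane, whose edges are the previously known curves. In the almost-everywhere sense this answers the question raised in~\cite{Star}: many other forms of $z$ give an exactly flat spectrum, including ones arbitrarily close to Minkowski space or to Ekpyrosis.

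Three limitations should be kept in mind.

First, the exact statement holds mode by mode and concerns the mode that dominates at late times. The coefficient of the decaying mode is not controlled, and it need not be square integrable in $k$. In (\ref{dc}) it has a pole at $k=\kappa$. Smeared correlators should therefore be computed with finitely many pulses or a finite initial time, with the late-time limit taken first. Theorem~\ref{th1} shows that on every compact band they then converge to those of the prescribed spectrum.

Second, the modulations are small in amplitude but fast compared with the Hubble rate, and they are finely tuned. Some rapid variation is unavoidable, since $\tau h'=o(\sqrt{\ln\tau})$ is impossible inside the strip. Our construction gives no upper bound of comparable size, and the optimal growth rate remains open.

Third, like~\cite{LC}, we work in linear theory. We have not estimated the back reaction of the quanta created inside the horizon, or their non-Gaussianity. Strong-coupling arguments such as those of~\cite{BSZ} may well rule out these backgrounds as models of our universe. An argument of that kind has to treat them separately, because scale invariance of the two-point function does not by itself imply (\ref{dS}).

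\end{document}
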